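# Direct and inverse theorems of every order for polynomial approximation on cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge and Xu introduced a modulus of smoothness on the conic surface and the solid cone. They proved the inverse theorem and the equivalence with a K-functional for orders $r=1,2$, and left the inverse theorem for $r>2$ open. We determine exactly when it holds, give a sharp substitute when it fails, and prove the equivalence for every $r$. Changing only the coefficients of their angular differences, we obtain a modulus with matching direct and inverse theorems for all $r$, all $1\le p\le\infty$ and all Jacobi weights. The main tool is a transference theorem for cones over an arbitrary compact base, valid for $0<p\le\infty$ and doubling radial weights.

## 1. Introduction

### 1.1. Previous results

We consider the conic surface $\{|x|=t\le1\}$ and the solid cone $\{|x|\le t\le1\}$, where $x\in\mathbb R^d$.

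Xu [X1] characterized best approximation on these domains by a modulus defined as a multiplier of the orthogonal expansion. This requires special weights. On the surface they are $t^{-1}(1-t)^\gamma$, which excludes surface measure.

Ge and Xu [GX] introduced a modulus built from finite differences. They treated $1\le p\le\infty$, with weight $t^{-1}(1-t)^\gamma$ on the surface and $(t^2-|x|^2)^{-1/2}(1-t)^\gamma$ on the solid cone, $\gamma\ge0$. They gave a direct theorem for every order $r$, but the inverse theorem and the K-functional equivalence only for $r\le2$. The Bernstein inequality they use fails in general for $r>2$ [X2], and the inverse theorem for these orders is left open in [GX, Remark 3.1].

Their modulus extends the Euler-angle modulus of Dai and Xu [DX] on the sphere and the ball. For the ball with weight $(1-|\xi|^2)^{\mu-1/2}$, the Jackson theorem of [DX] requires $2\mu$ to be an integer, and is expected in [X3] to hold for all $\mu\ge0$. There are also general theories for polytopes [T] and $C^2$ domains [DP]. Circular cones belong to neither class.

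### 1.2. Notation

Let $X\subset\mathbb R^d$ be the compact support of a probability measure $\sigma$, and let $w$ be a weight on $[0,1]$. For $f$ on the cone
$$V=\{(t\xi,t):\xi\in X,\ 0\le t\le1\}$$
put $f_t(\xi)=f(t\xi,t)$. Derivatives and differences in $t$ are taken with $\xi$ fixed. Put $\varphi(t)=\sqrt{t(1-t)}$.

We write $\|\cdot\|_X$ for the $L^p(\sigma)$ (quasi)norm. For a function of $t$, $\|\cdot\|_I$ denotes the $L^p(I,w)$ norm. For $f$ on $V$, $\|f\|_I$ is this norm of $t\mapsto\|f_t\|_X$. We omit $I$ when $I=[0,1]$. For $p=\infty$, $f$ is continuous and all norms are unweighted suprema.

Let $\Pi_k$ and $\mathcal P_n$ be the polynomials of degree at most $k$ on $X$ and at most $n$ on $V$. The errors of best approximation from these spaces are $e_k(g)$ and $E_n(f)$. Splitting a polynomial into homogeneous parts gives
$$\mathcal P_n=\Big\{\sum_{k=0}^n t^kg_k(\xi):g_k\in\Pi_k\Big\}.\tag{1}$$
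Fix an integer $r\ge1$. Let $\mathcal R$ be the space of functions $\sum_{l<r}t^lg_l(\xi)$ with arbitrary $g_l\in L^p(\sigma)$, or $g_l\in C(X)$ if $p=\infty$. Constants $c,C$ depend only on the fixed parameters.

### 1.3. The main theorem

Let $w(t)=t^\alpha(1-t)^\gamma$ with $\alpha,\gamma>-1$. We consider two cases, each with an auxiliary rotation-invariant probability space $Y$.

* **(S)** $X=Y=\mathbb S^{d-1}$, $d\ge2$, with normalized surface measure.
* **(B)** $X=\mathbb B^d$, $d\ge1$, with $d\sigma=c(1-|\xi|^2)^{\mu-1/2}d\xi$ and $\mu\ge0$. If $\mu=0$, then $Y=\mathbb S^d$. If $\mu>0$, then $Y=\mathbb B^{d+1}$ with measure $c(1-|y|^2)^{\mu-1}dy$.

In case (B), a function on $X$ is regarded as a function on $Y$ independent of the last coordinate. This preserves its norm.

The settings of [GX] are (S) with $\alpha=d-2$, and (B) with $\mu=0$, $\alpha=d-1$. The unweighted surface is (S) with $(\alpha,\gamma)=(d-1,0)$. The unweighted solid cone is (B) with $(\mu,\alpha,\gamma)=(\frac12,d,0)$.

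Let $T=(T_\theta)$ range over the finitely many rotation groups in the coordinate planes of $Y$, acting on functions. Let $D$ be the generator of $T$. For an integer $m$ with $0\le2m<r$ put
$$\Delta^T_\theta=(T_\theta-I)^{r-2m}\prod_{k=1}^m\big(T_{2\theta}-2\cos(k\theta)T_\theta+I\big),\qquad 
\mathcal D^T=D^{r-2m}\prod_{k=1}^m(D^2+k^2).$$
On the circle, differences of this kind were studied in [BCS].

Fix $a\ge r^2$ and let $J_h=[ah^2,1-ah^2]$. Let $\nabla^r_v$ be the $r$th central difference in $t$ with step $v$. For $0<h\le1$ define
$$\omega^{\rm ang}(f,h)=\max_T\sup_{0<\theta\le h}\big\|\Delta^T_{\theta/\sqrt t}f\big\|,$$
$$\omega^{\rm rad}(f,h)=\sup_{0<\theta\le h}\|\nabla^r_{\theta\varphi}f\|_{J_h}
+\inf_{Q\in\mathcal P_{r-1}}\|f-Q\|_{[0,2ah^2]}+\inf_{Q\in\mathcal R}\|f-Q\|_{[1-2ah^2,1]},$$
and $\omega_{r,m}=\omega^{\rm ang}+\omega^{\rm rad}$. Intervals are intersected with $[0,1]$, and norms of rotated functions are taken over $Y$. We call the last two terms of $\omega^{\rm rad}$ the *apex term* and the *rim term*. Finally, put
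$$|g|_{r,m}=\|\varphi^r\partial_t^rg\|+\max_T\|t^{-r/2}\mathcal D^Tg\|.$$

For $m=0$ this is the modulus of [GX] with endpoint terms of Ditzian–Totik type [DT] added. These terms are absent from the definition printed in [GX], but a direct theorem needs such terms. Without them, a nonzero continuous function of $t$ supported in $[0,h^2/4]$ would have modulus zero at $h$. Parts (b) and (c) below hold with or without these terms.

Set
$$\kappa=2m+2+\frac{2(\alpha+1)}p,\qquad 
\Phi(x)=\begin{cases}x^r,&r<\kappa,\\ x^r(\log(e/x))^{1/p},&r=\kappa,\\ x^\kappa,&r>\kappa.\end{cases}$$
Call the parameters *admissible* if $r<\kappa$, or if $r=\kappa$ and $p=\infty$.

**Theorem 1.** *In cases (S) and (B), let $1\le p\le\infty$, $\alpha,\gamma>-1$ and $0\le2m<r$.*

**(a)** *For $n\ge\max(1,r-1)$ we have $E_n(f)\le C\,\omega_{r,m}(f,1/n)$.*

**(b)** *For $n\ge1$,*
$$\omega_{r,m}(f,1/n)\le C\sum_{k=1}^n\frac{\Phi(k/n)}k\,E_{k-1}(f).$$
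*For $f=x_1^{m+1}$, both sides have order $\Phi(1/n)$ as $n\to\infty$.*

**(c)** *The classical inverse inequality*
$$\omega_{r,m}(f,1/n)\le Cn^{-r}\sum_{k=0}^n(k+1)^{r-1}E_k(f)$$
*holds for all $f$ and $n$ if and only if the parameters are admissible.*

**(d)** *For every $r$ and $4ah^2\le1$,*
$$\omega_{r,0}(f,h)\asymp\inf_{g\in C^r(\mathbb R^{d+1})}\big\{\|f-g\|+h^r|g|_{r,0}\big\}.$$

**(e)** *For admissible parameters and $n\ge n_0$, with $n_0$ independent of $f$,*
$$\omega_{r,m}(f,1/n)\asymp\inf_{P\in\mathcal P_n}\big\{\|f-P\|+n^{-r}|P|_{r,m}\big\}.$$

This goes beyond the earlier results as follows.

1. **It answers the question of Ge and Xu.** For $r>2$, their inverse theorem holds exactly when $p<2(d-1)/(r-2)$ on the surface, and exactly when $p<2d/(r-2)$ on the solid cone. With the endpoint terms included, the equivalence with their K-functional holds for all $r$ and $p$.
2. **It gives a modulus that works for every order.** The choice $m=\lfloor(r-1)/2\rfloor$ is always admissible, and equals $0$ for $r\le2$. With this choice, for all $1\le p\le\infty$ and $0<s<r$,
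$$E_n(f)=O(n^{-s})\iff\omega_{r,m}(f,h)=O(h^s).$$
3. **It covers all $\alpha,\gamma>-1$ and $\mu\ge0$**, including both unweighted cones. Along the way, Proposition 7 with $m=0$ proves the Dai–Xu Jackson theorem on the ball for all $\mu\ge0$.

For $m>0$ we prove equivalence with the realization functional in (e), not with a K-functional.

### 1.4. Cones over an arbitrary base

Now let $(X,\sigma)$ be arbitrary, $0<p\le\infty$ and $p_*=\min(1,p)$. Let $w$ be doubling, that is, $w(I')\le C(|I'|/|I|)^{D_w}w(I)$ for all intervals $I\subset I'\subset[0,1]$, where $w(I)=\int_Iw$.

For $n\ge1$ put
$$t_j=\sin^2\frac{j\pi}{2n},\qquad I_j=[t_{j-1},t_j],\qquad N(t)=1+\lfloor n\sqrt t\rfloor.$$
Put $I_j^*=I_j\cup I_{j+1}$ for $j<n$, and $I_n^*=I_n$. Let $\rho_n(f)$ be the $\ell^p$ norm of the $n$ numbers
$$\inf_{Q\in\mathcal P_{r-1}}\|f-Q\|_{I_1^*},\qquad\inf_{Q\in\mathcal R}\|f-Q\|_{I_j^*}\quad(2\le j\le n).$$
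For an integer $m\ge0$ and $g$ on $X$ put
$$B_N(g)=N^{-r}\Big(\sum_{k=1}^Nk^{rp_*-1}e_{m+k-1}(g)^{p_*}\Big)^{1/p_*}.$$

**Theorem 2.** **(a)** *For every integer $A\ge1$ there is an integer $C_0$ such that, for all $f$ and $n$,*
$$E_{C_0n}(f)\le C\big(\rho_n(f)+\|e_{AN(t)}(f_t)\|\big).$$

**(b)** *If $2m+2\ge r$, then*
$$\rho_n(f)+\|B_{N(t)}(f_t)\|\le Cn^{-r}\Big(\sum_{k=1}^nk^{rp_*-1}E_{k-1}(f)^{p_*}\Big)^{1/p_*}.$$

Since $e_{(m+1)N}\le CB_N$, the two parts match. Thus approximation of degree $n$ on any cone amounts to local approximation along the rays and at the apex, together with approximation of degree about $n\sqrt t$ on the slice at height $t$.

Apart from classical facts, the proofs use only the results of [DX] on the sphere, which are stated in Section 5. No result of [GX] is used.

## 2. Polynomials of one variable

In Sections 2 and 3, $w$ is doubling and $0<p\le\infty$. Put
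$$\vartheta(t)=2\arcsin\sqrt t,\quad\delta_n(t)=\frac{\varphi(t)}n+\frac1{n^2},\quad\Lambda(s,t)=1+n|\vartheta(s)-\vartheta(t)|,\quad W_n=w([0,n^{-2}]).$$
Since $\varphi=\frac12\sin\vartheta$ and $dt=\varphi\,d\vartheta$,
$$\delta_n(t)\le\Lambda(s,t)\delta_n(s),\qquad|t-s|\le\Lambda(s,t)^2\delta_n(s).\tag{2}$$

The first lemma is a version of the maximal function method for doubling weights; compare [MT, Da].

**Lemma 3.** *Let $\deg q\le n$, $L\in\mathbb N$, and $q^*(t)=\max_{s\in[0,1]}|q(s)|\Lambda(s,t)^{-L}$.*

(i) *If $|s-t|\le\Gamma\delta_n(t)$, then $|q^{(l)}(s)|\le C_{\Gamma,l,L}\,\delta_n(t)^{-l}q^*(t)$.*

(ii) *If $Lp\ge4D_w$, then $\|q^*\|\le C\|q\|$.*

(iii) *For all $\zeta\in\mathbb C$, $\ |q(\zeta)|\le CW_n^{-1/p}e^{Cn\sqrt{|\zeta|}}\|q\|$.*

*The constants depend on $w$ only through its doubling constants.*

*Proof.* Fix $t$ and write $\vartheta=\vartheta(t)$. The trigonometric polynomial $S(z)=q(\sin^2\frac{\vartheta+z}2)$ has degree at most $n$, and $|S(z)|\le q^*(t)(1+n|z|)^L$ for real $z$. Apply the maximum principle to the bounded function $S(z)e^{\mathrm inz}(nz+\mathrm i)^{-L}$ in the upper half-plane, and to its analogue in the lower one. This gives
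$$|S(z)|\le Cq^*(t)e^{2n|z|},\qquad z\in\mathbb C.\tag{3}$$

Every $\zeta\in\mathbb C$ equals $\sin^2\frac{\vartheta+z}2$ for some $z$ with $0\le\vartheta+\operatorname{Re}z\le\pi$. The identity $|\sin(x+\mathrm iy)|^2=\sin^2x+\sinh^2y$ gives $|\sin(\vartheta+\frac z2)|\ge|\sin\frac z2|\ge|z|/\pi$. With the concavity of the sine on $[0,\pi]$, it also gives $|\sin(\vartheta+\frac z2)|\ge\varphi(t)$. Hence
$$|\zeta-t|=\big|\sin\tfrac z2\,\sin(\vartheta+\tfrac z2)\big|\ge\frac{|z|}\pi\max\Big(\frac{|z|}\pi,\varphi(t)\Big).\tag{4}$$
So $n|z|\le C$ when $|\zeta-t|\le(\Gamma+1)\delta_n(t)$. Now (3) and Cauchy's estimate prove (i).

For (ii) we may assume $p<\infty$. Let $s$ attain the maximum defining $q^*(t)$, and write $\Lambda=\Lambda(s,t)$. Then $q^*(s)\le\Lambda^Lq^*(t)=|q(s)|$. By (i), $|q|\ge|q(s)|/2$ on an interval $J\subset[0,1]$ of length $c\delta_n(s)$ containing $s$. By (2), the convex hull $J'$ of $J$ and $t$ satisfies $w(J')\le C\Lambda^{2D_w}w(J)$. Therefore
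$$q^*(t)^{p/2}\le C\Lambda^{2D_w-Lp/2}\frac1{w(J')}\int_{J'}|q|^{p/2}w.$$
The Hardy–Littlewood maximal theorem in $L^2(w)$ gives (ii).

For $t\le n^{-2}$, (3) and (4) give $|q(\zeta)|\le Cq^*(t)e^{2\pi n\sqrt{|\zeta|}}$. Taking the norm over $t\in[0,n^{-2}]$ and using (ii) proves (iii). ∎

We record one consequence. Suppose $\deg q\le\nu\le n$, and $|I|\le C\delta_n(t)$ for all $t\in I$. Let $\tilde q$ be the Taylor polynomial of $q$ of degree $r-1$ at the left endpoint of $I$. Since $\delta_n\le(\nu/n)\delta_\nu$, part (i) gives
$$|q-\tilde q|\le C(\nu/n)^rq^*\quad\text{on }I,\tag{5}$$
where $q^*$ is formed with $\nu$ in place of $n$.

The next lemma approximates a step function by a polynomial with a zero of high order at the origin. The order $n\sqrt x$ is the one familiar from Lorentz's incomplete polynomials [Lo].

**Lemma 4.** *Fix $A\ge1$ and $L\in\mathbb N$. Let $n^{-2}\le x\le1$ and $k=\lceil An\sqrt x\rceil$. There is a polynomial $R$ of degree at most $Cn$, divisible by $t^k$, such that*
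$$|R(t)-\mathbf 1_{t>x}|+\sum_{l=1}^r\delta_n(t)^l|R^{(l)}(t)|\le C\Lambda(t,x)^{-L}\qquad(0\le t\le1),\tag{6}$$
$$0\le R(t)\le C(3t/x)^k\qquad(0\le t\le x).\tag{7}$$

*Proof.* Let $\nu=\lceil\pi/\vartheta(x)\rceil\le\pi/\sqrt x$ and $\lambda=x^{-1}\sin^2(\pi/2\nu)\le1$. The function $u(t)=\sin^2(\nu\vartheta(t)/2)$ is a polynomial of degree $\nu$, with $0\le u(t)\le\min(1,\nu^2t)$ on $[0,1]$. Hence $U(t)=u(\lambda t)^k$ has degree at most $\pi(A+1)n$, is divisible by $t^k$, and satisfies
$$U(x)=1,\qquad0\le U(t)\le\min(1,3t/x)^k.$$

Put
$$\chi(y)=\Big(\frac{\sin(ny/2)}{n\sin(y/2)}\Big)^{2L+2},\qquad F(t)=\chi(\vartheta(t)-\vartheta(x))+\chi(\vartheta(t)+\vartheta(x)).$$
Then $F$ is a polynomial in $t$ of degree at most $(L+1)n$, with $F(x)\ge1$ and $0\le F(t)\le C\Lambda(t,x)^{-2L-2}$. By (2), $ds\le\delta_n(x)\Lambda(s,x)\,n\,d\vartheta(s)$, so
$$\int_{\{s:\Lambda(s,x)\ge\Lambda_0\}}F(s)\,ds\le C\delta_n(x)\Lambda_0^{-2L}\qquad(\Lambda_0\ge1).\tag{8}$$

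Let $H=FU$. Since $0\le H\le2$ and $H(x)\ge1$, Lemma 3(i) gives $\int_0^1H\ge c\delta_n(x)$. Define
$$R(t)=\int_0^tH\Big/\int_0^1H.$$
Inequality (8) gives (7) and the bound for the first term in (6). With exponent $2L+2$ in the definition of the maximal function, $H^*(t)\le C\Lambda(t,x)^{-2L-2}$. The derivative bounds in (6) therefore follow from Lemma 3(i) and (2). ∎

## 3. Proof of Theorem 2

Write $\langle k\rangle=1+|k|$. For $t\in I_i$ we have
$$i\le N(t)\le2i,\qquad|I_i|\asymp|I_i^*|\asymp\delta_n(t),\qquad\Lambda(t,t_j)\asymp\langle i-j\rangle.$$
For a scalar polynomial $q$ of degree less than $r$, Markov's inequality and doubling give $\|q\|_I\asymp w(I)^{1/p}\max_I|q|$. By (2), the convex hull of $I_i\cup I_j$ has length at most $C\langle i-j\rangle^2|I_j|$. Applying these facts for each $\xi$, we obtain
$$|I_i|^l\|\partial_t^lQ\|_{I_i}\le C\langle i-j\rangle^{C}\|Q\|_{I_j}\qquad(Q\in\mathcal R,\ l\ge0).\tag{9}$$

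### The direct estimate

We smooth a piecewise polynomial, as in the univariate argument of [DLY]. The zeros in Lemma 4 make the result a polynomial on the cone. We may assume $A\ge r$.

Let $Q_1\in\mathcal P_{r-1}$ be a best approximation to $f$ on $I_1^*$. For $j\ge2$, choose $\tilde Q\in\mathcal R$ that is best on $I_j^*$ up to a factor $2$. Divide $I_j$ into $2r$ equal intervals. By doubling, in every second one we can choose a point $\tau_l$, $1\le l\le r$, with
$$w(I_j)^{1/p}e_{2Aj}(\tilde Q_{\tau_l})\le C\|e_{2Aj}(\tilde Q_t)\|_{I_j}\le C\|f-\tilde Q\|_{I_j}+C\|e_{AN(t)}(f_t)\|_{I_j}.$$
Replace each $\tilde Q_{\tau_l}$ by a best approximation from $\Pi_{2Aj}$, and let $Q_j\in\mathcal R$ be the Lagrange interpolant in $t$ of these $r$ polynomials. The fundamental Lagrange polynomials are bounded on $I_j^*$. Hence the numbers $\varepsilon_j=\|f-Q_j\|_{I_j^*}$ satisfy
$$\|(\varepsilon_j)\|_{\ell^p}\le C\big(\rho_n(f)+\|e_{AN(t)}(f_t)\|\big).\tag{10}$$

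The coefficients of $G_j=Q_{j+1}-Q_j$, as a polynomial in $t$, lie in $\Pi_{4Aj}$. Also $\|G_j\|_{I_{j+1}}\le C(\varepsilon_j+\varepsilon_{j+1})$.

Let $R_j$ be given by Lemma 4 with $x=t_j$, with $4A$ in place of $A$, and with $L$ large. Since $n\sqrt{t_j}\ge j$, it is divisible by $t^{4Aj}$. So by (1),
$$P=Q_1+\sum_{j=1}^{n-1}G_jR_j\in\mathcal P_{C_0n}.\tag{11}$$
In the interior of $I_i$,
$$P-Q_i=\sum_jG_j\,(R_j-\mathbf 1_{t>t_j}).\tag{12}$$
By (6) and (9),
$$\|P-Q_i\|_{I_i}^{p_*}\le C\sum_j\langle i-j\rangle^{-2}(\varepsilon_j+\varepsilon_{j+1})^{p_*}.$$
Young's inequality in $\ell^{p/p_*}$ gives $\|f-P\|\le C\|(\varepsilon_j)\|_{\ell^p}$. With (10), this proves (a).

### The inverse estimate

Let $P\in\mathcal P_\nu$ with $1\le\nu\le n$, and put
$$x=\nu/n,\qquad s=\nu\sqrt t,\qquad M_P=W_\nu^{-1/p}\|P\|.$$
Apply (5) on each $I_j^*$, for each $\xi$. By (1), the Taylor polynomial at $t=0$ belongs to $\mathcal P_{r-1}$. Hence Lemma 3(ii) gives
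$$\rho_n(P)\le Cx^r\|P\|.\tag{13}$$

Write $P=\sum_lt^lg_l$ as in (1). Then $e_k(P_t)\le\|\sum_{l>k}t^lg_l\|_X$. For each $\xi$, estimate $g_l(\xi)$ by Cauchy's inequality on the circle $|\zeta|=2\max(t,\nu^{-2})$, using Lemma 3(iii). Summing over $l>k$ gives
$$e_k(P_t)\le CM_P\,2^{-k}\min(1,s)^{2k+2}e^{Cs}.\tag{14}$$

For $s\le1$, use (14) for all $k\ge m$. For $s>1$, use it for $k\ge\Gamma s$, where $\Gamma$ is a large constant, and use $e_k(P_t)\le\|P_t\|_X$ for smaller $k$. We obtain, for every $N$,
$$N^rB_N(P_t)\le\begin{cases}CM_Ps^{2m+2},&s\le1,\\ Cs^r\|P_t\|_X+CM_Pe^{-s},&s>1.\end{cases}$$
Now $1/N(t)\le\min(1,x/s)$, and doubling gives $\|e^{-s}\|\le CW_\nu^{1/p}$. Thus, for every $m\ge0$,
$$\|B_{N(t)}(P_t)\|\le C\Big(x^r+W_\nu^{-1/p}\big\|s^{2m+2}\min(1,x/s)^r\big\|_{[0,\nu^{-2}]}\Big)\|P\|.\tag{15}$$
If $2m+2\ge r$, the right side is at most $Cx^r\|P\|$.

Let $\Omega(f)$ denote either $\rho_n(f)$ or $\|B_{N(t)}(f_t)\|$. Then $\Omega^{p_*}$ is subadditive, $\Omega$ vanishes on constants, and $\Omega(f)\le C\|f\|$. Let $P^{(i)}$ be a best approximation to $f$ of degree $2^i-1$, and let $2^l\le n<2^{l+1}$. The decomposition
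$$f=(f-P^{(l)})+\sum_{i=1}^l(P^{(i)}-P^{(i-1)})+P^{(0)},\tag{16}$$
together with (13) and (15), gives
$$\Omega(f)^{p_*}\le C\sum_{i=0}^l(2^i/n)^{rp_*}E_{2^i-1}(f)^{p_*}.$$
Since $E_k(f)$ is nonincreasing in $k$, this proves (b). ∎

## 4. Radial differences

From now on we are in the setting of Theorem 1.

**Lemma 5.** (i) *We have $\omega^{\rm rad}(f,h)\le C\|f\|$. For $g\in C^r$ and $0<\theta\le h$,*
$$\|\nabla^r_{\theta\varphi}g\|_{J_h}\le Ch^r\|\varphi^r\partial_t^rg\|.$$

(ii) *If $P\in\mathcal P_\nu$ and $1\le\nu\le n$, then $\omega^{\rm rad}(P,1/n)\le C(\nu/n)^r\|P\|$.*

(iii) *If $nh\asymp1$, then $\rho_n(f)\le C\omega^{\rm rad}(f,h)$.*

*Proof.* (i) For $t\in J_h$ and $|v|\le rh/2$, we have $|v|\varphi(t)\le\frac12\min(t,1-t)$ and $|v\varphi'(t)|\le\frac12$. So the substitution $t\mapsto t+v\varphi(t)$ changes $dt$, $w$ and $\varphi$ by bounded factors. This proves the first assertion. The second follows in the same way from Minkowski's inequality and
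$$\nabla^r_{\theta\varphi}g(t)=\varphi(t)^r\int_{[-\theta/2,\theta/2]^r}(\partial_t^rg)\big(t+(v_1+\dots+v_r)\varphi(t)\big)\,dv.$$

(ii) Lemma 3 gives $\|\varphi^r\partial_t^rP\|\le C\nu^r\|P\|$, so (i) bounds the difference term. The apex and rim terms are bounded by (5), as in (13).

(iii) For each fixed integer $\Gamma$ we have $\rho_n\le C_\Gamma\rho_{\Gamma n}$. Indeed, an interval $I_j^*$ of level $n$ is a union of at most $2\Gamma$ consecutive intervals of level $\Gamma n$. Use the approximant of the leftmost one on all of them, and estimate the differences of consecutive approximants by (9). For $j=1$ this approximant lies in $\mathcal P_{r-1}$, as required.

We may therefore assume that $|I_j^*|\le\frac16(h\varphi(t)+h^2)$ for all $j$ and all $t\in I_j^*$. An interval $I_j^*$ that meets $[0,ah^2]$ then lies in $[0,2ah^2]$. There are boundedly many such intervals, including $I_1^*$, and the apex term bounds their contribution. The rim term likewise handles the intervals meeting $[1-ah^2,1]$.

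Every other interval $I=I_j^*$ lies in $J_h$ and satisfies $ch\varphi\le|I|\le h\varphi/2$ on $I$. In particular, $w$ is comparable to a constant on $I$. Whitney's inequality, with the averaged modulus [DL, Ch. 6, §§4–5], states that
$$\inf_{\deg q<r}\int_I|F-q|^p\le\frac C{|I|}\int_0^{|I|/r}\int_{\{t:\,t\pm rv/2\in I\}}|\nabla_v^rF(t)|^p\,dt\,dv.$$
Apply this for each $\xi$. Take for $q$ the Legendre projection on $I$, which is near-best and produces an element of $\mathcal R$. Substituting $v=\theta\varphi(t)$ and integrating in $\xi$ gives
$$\inf_{Q\in\mathcal R}\|f-Q\|_I^p\le\frac Ch\int_0^h\|\nabla^r_{\theta\varphi}f\|_I^p\,d\theta.$$
Sum over $j$. For $p=\infty$, use suprema throughout. ∎

## 5. Angular differences

### Basic estimates

We often drop the superscript $T$, and use complex scalars when convenient. Let $k_1,\dots,k_r$ consist of $\pm1,\dots,\pm m$ and $r-2m$ zeros. The isometric groups $U_l(\theta)=e^{-\mathrm ik_l\theta}T_\theta$ commute and have generators $A_l=D-\mathrm ik_l$. Moreover,
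$$\Delta_\theta=\prod_l(U_l(\theta)-I),\qquad\mathcal D=\prod_lA_l.$$
Both operators therefore annihilate $\Pi_m$, and for $k\in\mathbb N$,
$$\|\Delta_\theta g\|_Y\le2^r\|g\|_Y,\qquad\|\Delta_\theta g\|_Y\le\theta^r\|\mathcal Dg\|_Y,\qquad\|\Delta_{k\theta}g\|_Y\le k^r\|\Delta_\theta g\|_Y.\tag{17}$$

For $H>0$ define the seminorm
$$\bar\omega(g,H)=\Big(\frac1H\int_0^H\sum_T\|\Delta^T_\theta g\|_Y^p\,d\theta\Big)^{1/p},$$
with suprema if $p=\infty$. We have $\bar\omega(g,kH)\le k^r\bar\omega(g,H)$, and $\bar\omega(g,H)\le(H'/H)\,\bar\omega(g,H')$ for $H\le H'$. So comparable arguments give comparable values. Since $\Delta_\theta$ is $2\pi$-periodic, also $\bar\omega(g,1)\le C\bar\omega(g,H)$ for all $H\ge1$. These facts and Fubini's theorem give
$$\|\bar\omega(f_t,1/N(t))\|\le C\|\bar\omega(f_t,h/\sqrt t)\|\le C\omega^{\rm ang}(f,h)\qquad(nh\asymp1).\tag{18}$$

On polynomials of degree at most $k$ on $Y$, Bernstein's inequality along the orbits of $T$ gives $\|A_l\|\le k+m$. For such $g$ and $0<\theta\le1/(k+m)$,
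$$\|U_l(\theta)g-g-\theta A_lg\|_Y\le\tfrac12\theta^2\|A_l^2g\|_Y\le\tfrac12\theta\|A_lg\|_Y.$$
Applying this to each factor gives $\theta^r\|\mathcal Dg\|_Y\le2^r\|\Delta_\theta g\|_Y$. Hence
$$k^{-r}\|\mathcal Dg\|_Y\le C\bar\omega(g,1/k)\le C\|g\|_X\qquad(g\in\Pi_k,\ k\ge1).\tag{19}$$

Now let $g$ be arbitrary. Decompose it as in (16), using best approximations of degrees $m+2^i-1$ with $2^i\le N$. The first approximant is annihilated by $\Delta_\theta$. So (17) and (19) give
$$\|\Delta_\theta g\|_Y\le CB_N(g)\qquad\text{if }N=1\text{ or }0<\theta\le2/N.\tag{20}$$

### From spheres to the ball

For $g$ on $\mathbb B^d$ and $0<\lambda\le1$, define $g^\lambda(\eta)=g(\lambda\eta_1,\dots,\lambda\eta_d)$ on $\mathbb S^d$. Let $e_N^{\mathbb S}$ denote the error of best approximation in $L^p(\mathbb S^d)$. Averaging over the reflection $\eta_{d+1}\mapsto-\eta_{d+1}$ shows that $g^\lambda$ has a best approximation that is a polynomial of degree at most $N$ in $\eta_1,\dots,\eta_d$ alone.

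**Lemma 6.** *In case (B), let $\mu>0$ and $p<\infty$. There is an integer $C_1$ such that, for all $N\ge0$,*
$$e_{C_1N}(g)^p\le C\int_0^1e_N^{\mathbb S}(g^\lambda)^p\,\lambda^d(1-\lambda^2)^{\mu-1}d\lambda.$$

*Proof.* Denote the integral by $\mathcal E$. Put $u=1-|\xi|^2$ and $d\tau=u^{-1/2}d\xi$, so that $d\sigma=cu^\mu d\tau$.

*Step 1: a Remez inequality.* There is $A\ge1$ such that, for $G\in\Pi_N$ and $0<b\le1/40$,
$$\int_{u\le b}|G|^pd\tau\le Ce^{ApN\sqrt b}\int_{u\ge b}|G|^pd\tau.\tag{21}$$
We may assume $N\ge1$. On a ray from the origin write $|\xi|=\sqrt{1-b}\,(1-s/2)$ and $G=q(s)$. For $0\le s\le1$ we have $u\ge b$, $u\asymp s+b$ and $|\xi|\asymp1$. The set $u\le b$ lies within $-2b\le s\le0$.

The weights $(s+b)^{-1/2}$ are doubling on $[0,1]$ uniformly in $b$. So Lemma 3(iii) gives
$$\max_{[-2b,0]}|q|^p\le CN^2(b+N^{-2})^{1/2}e^{CN\sqrt b}\int_0^1|q|^p(s+b)^{-1/2}ds.$$
Multiply by $\int_{u\le b}u^{-1/2}d|\xi|\le C\sqrt b$ and integrate over the rays. Since $N^2\sqrt b\,(b+N^{-2})^{1/2}\le(1+N\sqrt b)^2$, we get (21).

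*Step 2: a piecewise polynomial.* For $i\ge0$, choose $\lambda_i$ in the range $4^{-i}/80<1-\lambda^2<4^{-i}/40$ at which $e_N^{\mathbb S}(g^\lambda)^p$ is at most its mean over that range. Surface measure on the sphere of radius $\lambda_i$ projects to a weight comparable to $(\lambda_i^2-|\xi|^2)^{-1/2}\ge u^{-1/2}$. We thus obtain $P_i\in\Pi_N$ such that
$$\sum_i4^{-i\mu}\epsilon_i\le C\mathcal E,\qquad\text{where }\epsilon_i=\int_{u\ge4^{-i}/40}|g-P_i|^pd\tau.$$
Put $G_i=P_i-P_{i-1}$ and $S=P_0+\sum_{i\ge1}G_i\mathbf 1_{u\le4^{-i}}$. Then $S=P_i$ where $4^{-i-1}<u\le4^{-i}$, so $\|g-S\|_X^p\le C\mathcal E$. Also
$$\int_{u\ge4^{-i}/10}|G_i|^pd\tau\le C(\epsilon_{i-1}+\epsilon_i).\tag{22}$$

*Step 3: smoothing.* If $2^i\le N$, let $R_i$ be given by Lemma 4 with $n=N$, $x=4^{-i}$, the constant $A$ from (21), and $L>2\mu$. Otherwise put $R_i=1$. Then
$$P=P_0+\sum_{i\ge1}G_i\,(1-R_i(u))\in\Pi_{C_1N},$$
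and $S-P=\sum_iG_i\psi_i$, where $\psi_i=R_i(u)-\mathbf 1_{u>4^{-i}}$. We have
$$|\psi_i|\le C(1+4^iu)^{-L/2}\ \text{ for all }u,\qquad|\psi_i|\le Ce^{-AN2^{-i}}\ \text{ for }u\le4^{-i}/10.$$
These bounds follow from (6) and (7) when $2^i\le N$, and are immediate otherwise. By (21) and (22), the functions $H_i=(1+4^iu)^{L/2}|G_i\psi_i|$ satisfy $\int H_i^p\,d\tau\le C(\epsilon_{i-1}+\epsilon_i)$.

The sum $\sum_i(4^iu)^{\mu/p}(1+4^iu)^{-L/2}$ is bounded uniformly in $u$. Hence
$$u^\mu|S-P|^p\le C\sup_i4^{-i\mu}H_i^p\le C\sum_i4^{-i\mu}H_i^p.$$
Integrating against $d\tau$ gives $\|S-P\|_X^p\le C\mathcal E$. ∎

### The Jackson inequality on the base

We use the following results of Dai and Xu [DX, Lemma 2.6, Proposition 2.7 and §3], which are classical on the circle. For $g$ on a sphere $Y$ and $1\le p\le\infty$, let
$$o_l(H)=\max_T\sup_{|\theta|\le H}\|(T_\theta-I)^lg\|_Y.$$
Then $e_N(g)\le Co_r(1/N)$ for $N\ge1$, and $o_r(\lambda H)\le(1+\lambda)^ro_r(H)$. For $0<H<1/2$ and $1\le l<r$,
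$$o_r(H)^p\le\frac CH\int_0^H\sum_T\|(T_\theta-I)^rg\|_Y^p\,d\theta\qquad(p<\infty),\tag{23}$$
$$o_l(H)\le CH^l\Big(\int_H^1\frac{o_r(v)}{v^{l+1}}dv+\|g\|_Y\Big).\tag{24}$$

**Proposition 7.** *In cases (S) and (B) there is an integer $M$, equal to $0$ if $m=0$, such that*
$$e_N(g)\le C\,\bar\omega\big(g,1/(N+1)\big)\qquad(N\ge M).$$

*Proof.* First consider the sphere. Expand $\Delta_\theta=\prod_l\big((T_\theta-I)+(1-e^{\mathrm ik_l\theta})\big)$. At least one $k_l$ is zero, so (23) gives
$$o_r(H)\le C\bar\omega(g,H)+C\sum_{l=1}^{r-1}H^{r-l}o_l(H).$$
For $H\le\delta<1/2$, split the integral in (24) at $\delta$. This yields
$$H^{r-l}o_l(H)\le C\delta\,o_r(H)+C_\delta H^r\|g\|_Y.$$
Fix $\delta$ small enough to absorb the terms $C\delta\,o_r(H)$. Then $o_r(H)\le C\bar\omega(g,H)+CH^r\|g\|_Y$, and for $\delta<H\le1$ this inequality is trivial. Consequently
$$e_N(g)\le C\bar\omega(g,1/N)+CN^{-r}\|g\|_Y\qquad(N\ge1).\tag{25}$$

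Let $Z=\{g:\bar\omega(g,1)=0\}$. By (25) the unit ball of $Z$ is totally bounded, so $Z$ is finite-dimensional. The projections onto the spaces of spherical harmonics commute with rotations and hence preserve $Z$. Only finitely many of them can be nonzero on $Z$, so $Z\subset\Pi_M$ for some $M$.

If $m=0$ and $z\in Z$, then $D^rz=0$ for every $T$. By periodicity, $z$ is invariant under all coordinate rotations and is therefore constant. So in this case we may take $M=0$.

We claim that $\operatorname{dist}(g,Z)\le C\bar\omega(g,1)$. Otherwise there are $g_k$ with $\|g_k\|_Y=\operatorname{dist}(g_k,Z)=1$ and $\bar\omega(g_k,1)\to0$. By (25), $\limsup_ke_N(g_k)\le CN^{-r}$ for every $N$. So $(g_k)$ has a convergent subsequence. Its limit lies in $Z$, a contradiction.

The claim gives $e_M(g)\le C\bar\omega(g,1)$. For $N\ge\max(M,1)$, apply (25) to $g-z$, where $z\in Z$ is nearest to $g$, and use $N^{-r}\bar\omega(g,1)\le\bar\omega(g,1/N)$. This proves case (S).

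In case (B) with $\mu=0$ or $p=\infty$, apply the result for $\mathbb S^d$ to $g^1$. In the remaining case, apply it to $g^\lambda$ for almost every $\lambda$. Lemma 6 and polar coordinates in $Y$ then give $e_{C_1N}(g)\le C\bar\omega(g,1/(N+1))$ for $N\ge M$. Since comparable arguments of $\bar\omega$ give comparable values, the assertion follows with $C_1M$ in place of $M$. ∎

## 6. Proof of Theorem 1

Write $\omega=\omega_{r,m}$. It is a seminorm in $f$, it vanishes on constants, and $\omega(f,h)\le C\|f\|$.

### Part (a)

Take $A=\max(M,r)$. Lemma 5(iii), Proposition 7 and (18) give
$$\rho_n(f)+\|e_{AN(t)}(f_t)\|\le C\omega(f,h)\qquad(nh\asymp1).\tag{26}$$
For a degree $k\ge C_0$, apply Theorem 2(a) with $n=\lfloor k/C_0\rfloor$ and $h=1/k$. For $\max(1,r-1)\le k<C_0$, use $E_k(f)\le E_{r-1}(f)=\rho_1(f)$ and (26).

### Parts (b) and (c)

Let $P\in\mathcal P_\nu$ with $1\le\nu\le n$, and put $x=\nu/n$. If $\theta\le1/n$, then either $N(t)=1$ or $\theta/\sqrt t\le2/N(t)$. So (20) gives
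$$\omega^{\rm ang}(P,1/n)\le C\|B_{N(t)}(P_t)\|.$$

We evaluate the second term in the bracket in (15). The range $1/2\le s\le1$ contributes $O(x^r)$. On the rest, $w\asymp t^\alpha$, while $W_\nu\asymp\nu^{-2\alpha-2}$. Substituting $t=s^2/\nu^2$ bounds this part by
$$C\Big(\int_0^1s^{\kappa p-1}\min(1,x/s)^{rp}ds\Big)^{1/p}\le C\Phi(x).$$
For $p=\infty$, the corresponding supremum is $x^{\min(r,2m+2)}=\Phi(x)$. Together with Lemma 5(ii), this shows
$$\omega(P,1/n)\le C\Phi(\nu/n)\|P\|.$$
Decomposition (16) now gives
$$\omega(f,1/n)\le C\sum_{2^i\le n}\Phi(2^i/n)E_{2^i-1}(f).$$
Since $\Phi(x)\asymp\Phi(x')$ when $x\asymp x'$, the inequality in (b) follows.

Now take $f=x_1^{m+1}$, and let $T$ rotate the first two coordinates of $Y$. With a suitable orientation, the component of $f_t$ of frequency $m+1$ is $(t/2)^{m+1}(y_1+\mathrm iy_2)^{m+1}$. The projection onto this frequency is a contraction that commutes with $\Delta_\theta$. Therefore, for $0<\theta\le1/(m+1)$,
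$$\|\Delta_\theta f_t\|_Y\ge ct^{m+1}\prod_l|e^{\mathrm i(m+1-k_l)\theta}-1|\ge ct^{m+1}\theta^r.$$
For small $h$ it follows that
$$\omega^{\rm ang}(f,h)\ge ch^r\|t^{m+1-r/2}\|_{[(m+1)^2h^2,\,1/2]}\ge c\Phi(h).$$
Since $E_k(f)=0$ for $k>m$, this completes (b).

For admissible parameters $\Phi(x)=x^r$, so (b) implies the inequality in (c). Otherwise $\Phi(x)/x^r\to\infty$ as $x\to0$, and $f=x_1^{m+1}$ violates that inequality.

### Parts (d) and (e): bounding the modulus

It suffices to prove $\omega(g,h)\le Ch^r|g|_{r,m}$ for each competitor $g$, with $h=1/n$ in (e). The two difference terms are covered by (17) and Lemma 5(i).

Put $b=2ah^2\le1/2$. If $Q\in\mathcal R$ is the Taylor polynomial of $g$ in $t$ at $t=b$, then
$$|g-Q|\le\int_t^bs^{r-1}|\partial_t^rg(s)|\,ds\qquad(0<t\le b).$$
For $p<\infty$ use Hardy's inequality $\|\int_t^\infty F(s)\,ds/s\|_{L^p(t^\alpha)}\le C\|F\|_{L^p(t^\alpha)}$, valid for $\alpha>-1$. For $p=\infty$ integrate $s^{r/2-1}$ directly. In both cases
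$$\|g-Q\|_{[0,b]}\le Cb^{r/2}\|\varphi^r\partial_t^rg\|.\tag{27}$$
The symmetric estimate at $t=1$ bounds the rim term. It remains to bound the apex term.

In (d), let $\bar g(t)=\int_Xg_t\,d\sigma$. Since $m=0$, Proposition 7 and (17) give
$$\|g_t-\bar g(t)\|_X\le2e_0(g_t)\le C\max_T\|\mathcal D^Tg_t\|_Y.$$
Hence $\|g-\bar g\|_{[0,b]}\le Cb^{r/2}|g|_{r,0}$. Now apply (27) to $\bar g$, whose Taylor polynomial lies in $\mathcal P_{r-1}$.

In (e), every scalar polynomial $q$ of degree at most $n$ satisfies
$$\max_{[0,b]}|q|\le Cn^rW_n^{-1/p}\|\varphi^rq\|.$$
For $p<\infty$ this is Lemma 3(iii) with the weight $\varphi^{rp}w$. For $p=\infty$ it follows from
$$\max_{[0,1]}|q|\le2\max_{[cn^{-2},\,1-cn^{-2}]}|q|,\tag{28}$$
a consequence of Markov's inequality. Apply this bound to $q=\partial_t^rg$ for each $\xi$. Taylor's formula at $t=0$ and (1) then bound the apex term by $Cn^{-r}\|\varphi^r\partial_t^rg\|$.

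### Parts (d) and (e): bounding the infima

Let $nh\asymp1$, and let $P$ be the polynomial (11), with $A=\max(M,r)$ and $L$ large. We claim that
$$\|f-P\|+\|\delta_n^r\partial_t^rP\|+\max_T\|N(t)^{-r}\mathcal D^TP\|\le C\omega(f,h).\tag{29}$$

By (10) and (26), $\|(\varepsilon_j)\|_{\ell^p}\le C\omega(f,h)$, which bounds the first term. For the other two, differentiate (12). For the radial derivative, use $\partial_t^rQ_i=0$, Leibniz's rule, (6) and (9). For the angular derivative, use (19) for $(G_j)_t\in\Pi_{4Aj}$, the bound $j/N(t)\le\langle i-j\rangle$ on $I_i$, and again (6) and (9). The result is
$$\|\delta_n^r\partial_t^rP\|_{I_i}+\|N(t)^{-r}\mathcal D(P-Q_i)\|_{I_i}\le C\sum_j\langle i-j\rangle^{-2}(\varepsilon_j+\varepsilon_{j+1}).$$
Moreover, $(Q_i)_t\in\Pi_{2Ai}$. So for $t\in I_i$, (19) gives
$$N(t)^{-r}\|\mathcal D(Q_i)_t\|_Y\le C\|f_t-(Q_i)_t\|_X+C\bar\omega(f_t,1/N(t)).$$
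Young's inequality and (18) now prove (29).

*Completion of (d).* Take $n=\lceil1/h\rceil$. Choose a smooth $\psi:\mathbb R\to[0,1]$ with $\psi=0$ on $(-\infty,\frac14]$ and $\psi=1$ on $[\frac12,\infty)$. Put
$$\bar P(t)=\int_XP_t\,d\sigma,\qquad G=P-\bar P,\qquad g=\bar P+\psi(n^2t)G\in C^\infty(\mathbb R^{d+1}).$$
For $t<n^{-2}$ we have $N(t)=1$. So Proposition 7 with $M=0$, (18) and (29) give
$$\|G\|_{[0,n^{-2}]}\le2\|f-P\|+2\|e_0(f_t)\|_{[0,n^{-2}]}\le C\omega(f,h).\tag{30}$$
Thus $\|f-g\|\le C\omega(f,h)$. Since $\mathcal Dg=\psi(n^2t)\mathcal DP$, (29) also bounds $h^r\|t^{-r/2}\mathcal Dg\|$.

Outside $I=[\frac14n^{-2},\frac12n^{-2}]$, the function $g$ equals $P$ or $\bar P$, and $|\partial_t^r\bar P(t)|\le\|(\partial_t^rP)_t\|_X$. On $I$ the weight is comparable to a constant. Leibniz's rule and the classical inequality for intermediate derivatives give
$$h^r\|\varphi^r\partial_t^r(\psi(n^2t)G)\|_I\le C\sum_{l=0}^rn^{-2l}\|\partial_t^lG\|_I\le C\|G\|_I+Cn^{-2r}\|\partial_t^rG\|_I.$$
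By (29) and (30), $h^r\|\varphi^r\partial_t^rg\|\le C\omega(f,h)$. This proves (d).

*Completion of (e).* For a degree $k\ge C_0$, take $n=\lfloor k/C_0\rfloor$ and $h=1/k$, so that $P\in\mathcal P_k$. By (29), only $k^{-r}\|t^{-r/2}\mathcal DP\|$ remains to be bounded.

Since $\mathcal D$ annihilates $\Pi_m$, (1) gives $t^{-r/2}\mathcal DP=t^\beta q(t,y)$. Here $\beta=m+1-r/2$, and $q$ is a polynomial of degree at most $k$ in $t$. For small $c>0$ and each $y$,
$$\|t^\beta q(\cdot,y)\|\le2\|t^\beta q(\cdot,y)\|_{[ck^{-2},1]}.$$
For $p=\infty$, admissibility means $\beta\ge0$, and this follows from (28). For $p<\infty$, admissibility means $\beta p+\alpha>-1$. Lemma 3(iii), applied with the Jacobi weight $t^{\beta p}w$, then shows that $[0,ck^{-2}]$ carries a fraction at most $Cc^{\beta p+\alpha+1}\le\frac12$ of the integral.

On $[ck^{-2},1]$ we have $N(t)\le Ck\sqrt t$. Therefore
$$k^{-r}\|t^{-r/2}\mathcal DP\|\le C\|N(t)^{-r}\mathcal DP\|\le C\omega(f,1/k).$$
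This proves (e) and completes the proof of Theorem 1. ∎
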